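\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Proj}{{\mathbf P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Function Fields over $\C$ with One Coefficient]{Hilbert's Tenth
Problem for Function Fields over $\C$ with One Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of transcendence degree at least $2$
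over an algebraically closed field of characteristic zero. Extending a theorem
of Kim and Roush, Eisentr\"ager proved that Hilbert's Tenth Problem for $K$ is
undecidable with coefficients in $\Z[z_1,z_2]$, for suitable algebraically
independent $z_1,z_2\in K$. We show that one element suffices. For
$\C(t_1,t_2)$ it can be $t_1^3+t_2^3$. More generally, for every finitely
generated ring of coefficients the problem for $K$ is either undecidable or
identical with the problem for a subfield of transcendence degree at most $1$.
\end{abstract}

\maketitle

\section{Introduction}
The classical Hilbert's Tenth Problem asks for a procedure that tells whether a
polynomial with integer coefficients has an integer zero.
Matiyasevich~\cite{Mat}, completing work of Davis, Putnam and Robinson, showed
that there is none. The question makes sense over any field $K$, once we fix a
finitely generated subring $A$ of $K$ from which the coefficients are taken.
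For function fields of positive characteristic undecidability is known in great
generality; see Pheidas~\cite{Phe}, Eisentr\"ager and Shlapentokh~\cite{ES},
and the recent preprint of Fehm~\cite{Feh}. In characteristic zero the subject
begins with Denef's theorem on rational function fields over real
fields~\cite{Den}. Many other constant fields have since been treated, for
instance by Moret-Bailly~\cite{MB}, Demeyer~\cite{Dem}, Becher, Daans and
Dittmann~\cite{BDD}, and Daans~\cite{Daa}.

Throughout this paper $k$ is an algebraically closed field of characteristic
zero and $K$ is the function field of a variety over $k$. For curves the
problem is open. Kim and Roush~\cite{KR} proved undecidability for
$\C(t_1,t_2)$ with coefficients in $\Z[t_1,t_2]$. Eisentr\"ager~\cite{Eis}
proved that every $K$ of transcendence degree at least $2$ contains elements
$z_1,z_2$, algebraically independent over $k$, such that the problem with
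coefficients in $\Z[z_1,z_2]$ is undecidable. As far as we know, the later
results that apply to these fields also need two such elements among the
coefficients. We prove that one is enough.

\begin{theorem}\label{one}
Suppose that $K$ has transcendence degree at least $2$ over $k$. Then there is
an element $z\in K$ such that Hilbert's Tenth Problem for $K$ with coefficients
in $\Z[z]$ is undecidable. For $K=k(t_1,\dots,t_n)$ one can take
$z=t_1^3+t_2^3$.
\end{theorem}

The number of elements cannot be lowered further. An equation with coefficients
in $k$ is solvable in $K$ exactly when it is solvable in $k$, and this is
decidable.

Theorem~\ref{one} is a special case of our main result, which applies to every
ring of coefficients.

\begin{theorem}\label{main}
Let $A$ be a finitely generated subring of $K$, and let $F$ be the algebraic
closure of $k(A)$ in $K$. Then Hilbert's Tenth Problem for $K$ with
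coefficients in $A$ is undecidable in each of the following cases.
\begin{enumerate}
\item $F$ has transcendence degree at least $2$ over $k$.
\item Some system of polynomial equations over $A$ has a solution in $K$ but
none in $F$.
\end{enumerate}
\end{theorem}

By (1), Eisentr\"ager's theorem holds for \emph{every} algebraically
independent pair $z_1,z_2$. If neither (1) nor (2) holds, then $F$ is $k$ or
the function field of a curve, and the same equations over $A$ are solvable in
$K$ and in $F$. Thus Theorem~\ref{main} settles every pair $(K,A)$ except those
whose problem is identical with the problem for a curve. We do not resolve the
case of curves.

Condition (2) has a geometric meaning.

\begin{cor}\label{dense}
Let $z\in K-k$, let $F$ be the algebraic closure of $k(z)$ in $K$, and let $Y$
be a variety over $F$ with function field $K$.
\begin{enumerate}
\item If $Y(F)$ is Zariski dense in $Y$, then every equation over $F$ that is
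solvable in $K$ is solvable in $F$.
\item Otherwise Hilbert's Tenth Problem for $K$ is undecidable with
coefficients in some finitely generated subring of $F$. If $k=\overline{\Q}$,
this subring can be taken to be $\Z[z]$.
\end{enumerate}
\end{cor}

For example, fix a fibration $X\to B$ of a smooth projective variety over a
curve, defined over $\overline{\Q}$ and with connected fibers. If its sections
are not dense, then no algorithm decides, given a variety $W$ over $B$, whether
there is a rational map $X\dashrightarrow W$ over $B$.

As in \cite{KR} and \cite{Eis}, we model $\Z\times\Z$ by points on two twists
of an elliptic curve, and we obtain multiplication from conics and Tsen's
theorem. This construction needs two functions. The difficulty is that the
second function is no longer a coefficient. It has to be introduced by an
existential quantifier, so we cannot choose it, and we cannot even bound its
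degree. We therefore need two estimates that depend only on $K$ and $F$. The
first bounds the number of twists of too large rank by the number of
independent regular $2$-forms (Section~\ref{copy}). It replaces the theorem of
Moret-Bailly used in \cite{Eis}. The second bounds the degeneration, along a
fixed fiber, of a dominant map to a variety that is not uniruled
(Section~\ref{curve}). The theorem of Graber, Harris and Starr~\cite{GHS} lets
us extract such a variety from condition (2).

\section{The model}\label{model}
An \emph{existential formula over $A$} is built from polynomial equations and
inequations with coefficients in $A$ by means of $\land$, $\lor$ and $\exists$.
Suppose that some $a\in A$ is not a square in $K$. Then such a formula can be
turned effectively into one equation preceded by existential quantifiers:
replace $p\ne0$ by $\exists u\,(up=1)$, replace $p=0\lor q=0$ by $pq=0$, and
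replace $p=0\land q=0$ by $p^2-aq^2=0$. If $A$ contains an element $z\notin k$,
then $z-\beta$ is not a square for all but finitely many $\beta\in\Z$, by
generic smoothness. So it is enough to work with existential formulas.

An \emph{elementary system} $\Gamma$ is a finite set of equations of the forms
\[
a_i=1,\qquad a_i+a_j=a_l,\qquad a_ia_j=a_l
\]
in unknowns $a_1,\dots,a_s$. By \cite{Mat}, solvability of elementary systems
in $\Z$ is undecidable.

Let $e_1,e_2$ be the standard basis of $\Z\times\Z$, and write
$(a,b)\parallel(a',b')$ if $ab'=a'b$. To $\Gamma$ we attach a system $\Gamma^*$
in unknowns $U_j\in\Z e_1$ and $V_j\in\Z e_2$, for $1\le j\le s$. It consists
of the conditions $U_j+V_j\parallel e_1+e_2$ for all $j$, together with
\[
U_i=e_1,\qquad U_i+U_j=U_l,\qquad e_1+V_i\parallel U_j+V_l
\]
for the equations of $\Gamma$ of the first, second and third form. This is a
variant of the coding in \cite{KR,PZ,Eis}.

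\begin{prop}\label{coding}
$\Gamma$ is solvable in $\Z$ if and only if $\Gamma^*$ is solvable.
\end{prop}
\begin{proof}
The first conditions say that $U_j=a_je_1$ and $V_j=a_je_2$ with the same
integer $a_j$. Moreover $(1,a_i)\parallel(a_j,a_l)$ means $a_ia_j=a_l$.
\end{proof}

We will realize $\Gamma^*$ in $K$ by one formula that works for all pairs of
the following kind.

\begin{definition}
A pair $(v_1,v_2)\in K^2$ is \emph{regular} if $v_1,v_2$ are part of a system
of local parameters at a smooth closed point of some variety with function
field $K$.
\end{definition}

\begin{theorem}\label{uniform}
There is an algorithm, depending only on $K$, which attaches to each elementary
system $\Gamma$ an existential formula $\Theta_\Gamma(v_1,v_2)$ over $\Z$ with
the following properties.
\begin{enumerate}
\item If $\Gamma$ is solvable in $\Z$, then $\Theta_\Gamma(v_1,v_2)$ holds in
$K$ whenever $v_1,v_2$ are algebraically independent over $k$.
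\item If $\Theta_\Gamma(v_1,v_2)$ holds in $K$ for some regular pair, then
$\Gamma$ is solvable in $\Z$.
\end{enumerate}
\end{theorem}

We prove this in Sections~\ref{copy} and~\ref{parallel}.

\section{A copy of $\Z\times\Z$ attached to a regular pair}\label{copy}

\subsection{Elliptic curves of rank one}
Put $f(x)=x^3+x+1$, and let $E$ be the elliptic curve $y^2=f(x)$, with origin
$\mathbf O$. Its $j$-invariant $6912/31$ is not an integer, so $E$ has no
complex multiplication. For $w\in K-k$ consider the twist
\[
\EE_w:\quad f(w)\,y^2=f(x).
\]
If $h^2=f(w)$, then $(x,y)\mapsto(x,hy)$ identifies $\EE_w(k(w))$ with the
group of morphisms $E\to E$ that commute with $-1$. Hence, as Denef
observed~\cite{Den},
\begin{equation}\label{denef}
\EE_w(k(w))=\Z\cdot(w,1)\oplus\EE_w[2].
\end{equation}

Let $X$ be a smooth projective variety with function field $K$, and put
$N=1+\dim H^0(X,\Omega^2_X)$. The point of the next theorem is that $N$ does
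not depend on $w$.

\begin{theorem}\label{rank}
Let $w\in K-k$, and suppose that $k(w)$ is algebraically closed in $K$. Then
$\EE_{\lambda w}(K)=\EE_{\lambda w}(k(w))$ for some
$\lambda\in\{1,\dots,N\}$.
\end{theorem}
\begin{proof}
Assume that for each $\lambda$ there is a point
$(x_\lambda,y_\lambda)\in\EE_{\lambda w}(K)$ that is not defined over $k(w)$.
Then $x_\lambda$ is transcendental over $k(w)$. Let $\Lambda$ be an algebraic
closure of $k(w)$. By hypothesis $K\Lambda=K\otimes_{k(w)}\Lambda$ is a field.
Choose $h_\lambda\in\Lambda$ with $h_\lambda^2=f(\lambda w)$, and put
\[
T_\lambda=(x_\lambda,h_\lambda y_\lambda)\in E(K(h_\lambda)),\qquad
\eta_\lambda=\frac{dx_\lambda}{h_\lambda y_\lambda},\qquad
\omega_\lambda=\eta_\lambda\wedge\frac{dw}{h_\lambda}
=\frac{dx_\lambda\wedge dw}{y_\lambda f(\lambda w)}.
\]
The last expression shows that $\omega_\lambda$ is a rational $2$-form on $X$.
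On a smooth projective model of $K(h_\lambda)$, the forms $\eta_\lambda$ and
$\lambda\,dw/h_\lambda$ are the pullbacks of $dx/y$ under $T_\lambda$ and
$(\lambda w,h_\lambda)$. So $\omega_\lambda$ is regular on that model. Taking
the trace, we see that it is regular on $X$.

By the choice of $N$ there are constants $c_\lambda\in k$, not all zero, with
$\sum c_\lambda\omega_\lambda=0$. Thus
$\sum(c_\lambda/h_\lambda)\eta_\lambda$ is a multiple of $dw$, and it vanishes
in $\Omega_{K\Lambda/\Lambda}$. Let $V\subseteq E^N$ be the irreducible variety
over $\Lambda$ with generic point $(T_1,\dots,T_N)$. We have found a nonzero
invariant $1$-form on $E^N$ that vanishes on $V$. The abelian subvariety
generated by $V-V$ is the image of a power of $V$ under an alternating sum map.
This map is generically smooth, so the form vanishes on that abelian
subvariety, which is therefore proper. Since $E$ has no complex multiplication,
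there are integers $n_\lambda$, not all zero, such that
\[
T:=\sum_\lambda n_\lambda T_\lambda\in E(\Lambda).
\]

Let $G=\Gal(K(h_1,\dots,h_N)/K)$. It acts on $T_\lambda$ through the character
$\chi_\lambda(\sigma)=\sigma(h_\lambda)/h_\lambda$. The polynomials
$f(\lambda w)$ are squarefree and pairwise not proportional. So the quotient of
two of them is not a square in $k(w)$, and hence not in $K$. The characters
$\chi_\lambda$ are therefore distinct. Choose $\mu$ with $n_\mu\neq0$. Then
\[
|G|\,n_\mu T_\mu=\sum_{\sigma\in G}\chi_\mu(\sigma)\,\sigma(T)
\]
is algebraic over $k(w)$. Hence so is $x_\mu$, a contradiction.
\end{proof}

\subsection{The groups $G_1$ and $G_2$}\label{groups}
Let $w_1,w_2\in K$ be algebraically independent over $k$. From now on
$h_i^2=f(w_i)$ for $i=1,2$, and $L=K(h_1,h_2)$. Put
\[
P_i=(w_i,h_i)\in E(L),\qquad Q_i=2P_i .
\]
The pair $(P_1,P_2)$ is a generic point of $E\times E$ over $k$. So
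$aQ_1+bQ_2\notin E(k)$ unless $a=b=0$. Let $G_i\subseteq E(L)$ be the image of
$2\EE_{w_i}(K)$ under $(x,y)\mapsto(x,h_iy)$. It contains $\Z Q_i$.

For a field $k'$ we write $k'((s_1,s_2))$ for the fraction field of
$k'[[s_1,s_2]]$.

\begin{prop}\label{lattice}
Let $(v_1,v_2)$ be a regular pair. There are
$\lambda_1,\lambda_2\in\{1,\dots,N\}$ such that the following hold for
\begin{equation}\label{ws}
w_1=\lambda_1v_2/v_1,\qquad w_2=\lambda_2v_1/v_2^2 .
\end{equation}
\begin{enumerate}
\item $G_1=\Z Q_1$ and $G_2=\Z Q_2$.
\item $[L:K]=4$, and for some field $k'\supseteq k$ there is a $k$-embedding
$L\hookrightarrow k'((s_1,s_2))$ with $w_i=s_i^{-2}$ and
$h_i=s_i^{-3}(1+s_i^4+s_i^6)^{1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Extend $v_1,v_2$ to a system of local parameters $v_1,\dots,v_n$. Taylor
expansion embeds $K$ in $k'((v_1,v_2))$, where $k'$ is the fraction field of
$k[[v_3,\dots,v_n]]$. The monomial valuation of $k'((v_1,v_2))$ with weights
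$(1,1)$ has residue field $k'(v_2/v_1)$. The one with weights $(2,1)$ has
residue field $k'(v_1/v_2^2)$. By Lemma~\ref{closed}, the fields $k(v_2/v_1)$
and $k(v_1/v_2^2)$ are algebraically closed in $K$. Theorem~\ref{rank} and
\eqref{denef} now provide $\lambda_1,\lambda_2$ for which (1) holds.

The substitution $v_1=S_1^2S_2$, $v_2=S_1S_2$ sends distinct monomials to
distinct monomials. So it embeds $k'((v_1,v_2))$ in $k'((S_1,S_2))$, and
$w_i=\lambda_i/S_i$. In this field $f(w_i)$ is $S_i$ times a square, whence
$[L:K]=4$. Putting $S_i=\lambda_is_i^2$ gives the embedding in (2).
\end{proof}

\section{Existential definition of $\parallel$}\label{parallel}
We keep the notation of Section~\ref{groups}. The function $\tau=x/y$ is a
local parameter of $E$ at $\mathbf O$. For $U,U'\in E(L)$ let $D(U,U')$ be the
following condition: $U=\mathbf O$, or $U'=\mathbf O$, or $y(U)y(U')\ne0$ and
\begin{equation}\label{conic}
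\exists\,\alpha,\beta\in L\qquad \tau(U)\,\alpha^2+\tau(U')\,\beta^2=1 .
\end{equation}
The use of such a conic is due to Kim and Roush~\cite{KR}.

\begin{theorem}\label{test}
Let $U=aQ_1+bQ_2$ and $U'=a'Q_1+b'Q_2$ with $a,b,a',b'\in\Z$.
\begin{enumerate}
\item If $ab'=a'b$, then $D(U,U')$ holds.
\item If $w_1,w_2$ are as in Proposition~\ref{lattice} and $ab'\ne a'b$, then
$D(U,U')$ fails.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that $U,U'\ne\mathbf O$. Then both are nonzero multiples of
one nonconstant point $U_0\in\Z Q_1+\Z Q_2$. So $\tau(U)$ and $\tau(U')$ are
nonzero elements of $k(U_0)$, which has transcendence degree $1$ over $k$. By
Tsen's theorem the smooth projective conic defined by \eqref{conic} is
isomorphic to $\Proj^1$ over $k(U_0)$. In particular it has an affine point.

(2) Here $U,U'\neq\mathbf O$. Embed $L$ in $k'((s_1,s_2))$, and let
$\mathfrak m$ be the maximal ideal of $k'[[s_1,s_2]]$. The points $P_i$ lie in
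the formal group of $E$ over this ring, and
$\tau(P_i)\equiv s_i\pmod{\mathfrak m^2}$. The formal group law gives
\[
\tau(U)\equiv2as_1+2bs_2,\qquad \tau(U')\equiv2a's_1+2b's_2
\pmod{\mathfrak m^2}.
\]
Hence $k'[[s_1,s_2]]=k'[[\tau(U),\tau(U')]]$. So $k'((s_1,s_2))$ has a
valuation with values in the lexicographically ordered group $\Z^2$ that gives
$\tau(U)$ and $\tau(U')$ the values $(1,0)$ and $(0,1)$. The nonzero terms in
\eqref{conic} then have values in distinct classes modulo $2\Z^2$. They cannot
cancel, so \eqref{conic} has no solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
In $\Gamma^*$ replace $e_i$ by $Q_i$, the group $\Z e_i$ by $G_i$, and
$\parallel$ by $D$. Write elements of $L$ in the basis $1,h_1,h_2,h_1h_2$, and
write out the group law of $E$ by cases. This effectively produces an
existential formula $\Sigma_\Gamma(w_1,w_2)$ over $\Z$. Over any field for
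which $1,h_1,h_2,h_1h_2$ is indeed a basis, the formula says that the
translated system is solvable. Define $\Theta_\Gamma(v_1,v_2)$ to be
\[
v_1v_2\ne0\ \land\bigwedge_{1\le\lambda_1,\lambda_2\le N}
\Sigma_\Gamma\bigl(\lambda_1v_2/v_1,\ \lambda_2v_1/v_2^2\bigr).
\]

Suppose that $\Gamma$ is solvable and that $v_1,v_2$ are algebraically
independent. Each pair \eqref{ws} is then algebraically independent, and
$h_1,h_2$ generate an extension of degree $4$ of $k(w_1,w_2)$. Apply
Proposition~\ref{coding} and Theorem~\ref{test}(1) with $k(w_1,w_2)$ in place
of $K$. They show that $\Sigma_\Gamma(w_1,w_2)$ holds in $k(w_1,w_2)$. Being
existential, it also holds in $K$.

Conversely, suppose that $\Theta_\Gamma(v_1,v_2)$ holds for a regular pair.
Choose $\lambda_1,\lambda_2$ as in Proposition~\ref{lattice}. Then
$G_i=\Z Q_i$, and by Theorem~\ref{test} the relation $D$ agrees with
$\parallel$ on $\Z Q_1\oplus\Z Q_2$. So $\Gamma^*$ is solvable, and hence so is
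$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case \textup{(1)}]
The ring $A$ contains elements $z_1,z_2$ that are algebraically independent
over $k$. They define a smooth morphism from a dense open subset of $X$ to the
affine plane. Its image is open, so it contains a point
$(\beta_1,\beta_2)\in\Z^2$. The pair $(z_1-\beta_1,z_2-\beta_2)$ is regular.
Hence $\Theta_\Gamma(z_1-\beta_1,z_2-\beta_2)$ holds in $K$ if and only if
$\Gamma$ is solvable in $\Z$.
\end{proof}

\section{Coefficient rings of transcendence degree one}\label{curve}
We now assume that condition (2) of Theorem~\ref{main} holds and that (1) does
not. By the Nullstellensatz, (2) is impossible when $F=k$. So $F$ is the
function field of a smooth projective curve $B$, and $K\ne F$. Fix $z\in A-k$.
For an $A$-scheme $W$, the symbols $W(K)$ and $W(F)$ denote the sets of
$A$-morphisms from $\Spec K$ and $\Spec F$ to $W$.

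We will construct an affine $A$-scheme $\UU$ with $\UU(K)\ne\emptyset$,
together with finitely many pairs of functions on $\UU$. At every point of
$\UU(K)$, at least one of these pairs will be regular.

\subsection{Enlarging the ring of coefficients}
The construction uses elements of $F$ that need not lie in $A$. These will be
quantified too. The next lemma controls the values they can take. The device
for recognizing constants is well known; see \cite{Koe}.

\begin{lemma}\label{ring}
Every finite subset of $F$ lies in a finitely generated ring $R$, with
$A\subseteq R\subseteq F$, for which there is an integer $C$ with the following
property. Every $A$-algebra homomorphism $\varphi:R\to K$ has image in $F$, and
$\varphi(R)\subseteq\OO_{B,b}$ for all but at most $C$ points $b\in B(k)$.
\end{lemma}
\begin{proof}
Choose a squarefree $g\in\Z[x]$ such that the curve $y^2=g(x)$ has genus
greater than $\dim H^0(X,\Omega^1_X)$. Then $X$ does not dominate this curve,
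so all its $K$-points are defined over $k$.

Each element $r$ of the given set is a root of a nonzero polynomial over
$k[z]$. Let $p_r\in k[z]$ be the leading coefficient of that polynomial. Let
$R$ be generated over $A$ by the elements $r$ and $1/p_r$, by all constants
$c\in k$ that occur in these polynomials, and by a square root of each $g(c)$.

A homomorphism $\varphi$ fixes $z$ and maps each $c$ and $\sqrt{g(c)}$ into
$k$. So $\varphi(p_r)$ is a polynomial in $k[z]$ of degree at most $\deg p_r$.
It is nonzero because $p_r$ is a unit of $R$. Moreover $\varphi(r)$ is integral
over $k[z,1/\varphi(p_r)]$. Thus $\varphi(R)\subseteq F$. Its elements can have
poles only at the poles of the generators of $A$ and at the zeros of the
$\varphi(p_r)$. The number of these points is bounded independently of
$\varphi$.
\end{proof}

\subsection{A family of varieties that are not uniruled}
Uniruledness and rational connectedness are always meant geometrically, and a
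point is not uniruled.

\begin{prop}\label{family}
Let $M$ be a positive integer. There are a ring $R$ as in Lemma~\ref{ring}, a
smooth projective $R$-scheme $\ZZ\subseteq\Proj^r_R$ of relative dimension
$m\ge1$, linear forms $\ell_0,\dots,\ell_M$, and an affine open subscheme
$\UU\subseteq\ZZ-\{\ell_0=0\}$ with the following properties.
\begin{enumerate}
\item Every geometric fiber of $\ZZ$ in characteristic zero is irreducible and
not uniruled. The forms $\ell_i$ cut out smooth divisors on it. These divisors
have no uniruled component, and no two of them share a component.
\item $\UU(K)\ne\emptyset$.
\item Let $\xi\in\UU(K)$ lie over $\varphi:R\to F$. Then $\xi$ maps $\Spec K$
to the generic point of the $F$-variety $\ZZ\otimes_{R,\varphi}F$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider all pairs $(W,\xi)$, where $W$ is an $A$-scheme of finite type with
$W(F)=\emptyset$, and $\xi\in W(K)$. Such pairs exist by condition (2) of
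Theorem~\ref{main}. Let $F(\xi)\subseteq K$ be generated over $F$ by the
coordinates of $\xi$. Choose a pair for which the transcendence degree $m$ of
$F(\xi)/F$ is least. Since $F$ is algebraically closed in $K$, we have $m\ge1$,
and a smooth projective model $Z$ of $F(\xi)/F$ is geometrically irreducible.
The point $\xi$ extends to an $A$-morphism $Z^\circ\to W$ on a dense open
subset $Z^\circ$ of $Z$.

\smallskip\noindent
{\bf Claim.} $Z$ is not uniruled.

\smallskip\noindent
{\bf Proof of the Claim.} Suppose that it is. By Theorem~\ref{curves}(1) there
are a dense open $Z_1\subseteq Z$, an $F$-variety $Z'$ with $\dim Z'<m$, and a
smooth projective morphism $Z_1\to Z'$ with rationally connected fibers. After
shrinking $Z'$ and $Z^\circ$ we may assume that $Z^\circ\subseteq Z_1$ and that
$Z^\circ\to Z'$ is surjective.

Spread these data out over a finitely generated $A$-subalgebra of $F$. We get
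an integral $A$-scheme $\ZZ'$ of finite type, a smooth projective morphism
$\ZZ_1\to\ZZ'$ with geometrically connected fibers, an open subscheme
$\ZZ^\circ\subseteq\ZZ_1$ that meets every fiber, and an $A$-morphism
$\ZZ^\circ\to W$. By Theorem~\ref{curves}(2), all fibers of $\ZZ_1\to\ZZ'$ in
characteristic zero are rationally connected.

The fiber over a point of $\ZZ'(F)$ would have a dense set of $F$-points, by
Theorem~\ref{ghs}. One of them would lie in $\ZZ^\circ$ and give a point of
$W(F)$. Hence $\ZZ'(F)=\emptyset$. But the inclusion $F(Z')\subseteq K$ defines
a point $\xi'\in\ZZ'(K)$ with $F(\xi')=F(Z')$. This contradicts the minimality
of $m$ and proves the claim.

\smallskip
Embed $Z$ in $\Proj^r_F$ so that $\omega_Z(1)$ is ample. By Bertini's theorem
we can choose linear forms $\ell_0,\dots,\ell_M$ that cut out smooth divisors
on $Z$, no two with a common component. Shrink $Z^\circ$ so that it is affine
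and $\ell_0$ does not vanish on it. Now spread out $Z$, $Z^\circ$ and the
$\ell_i$ over a large ring $R$, which we may take as in Lemma~\ref{ring}. Call
the resulting schemes $\ZZ$ and $\UU$. We can arrange that $\ZZ$ is smooth with
geometrically irreducible fibers, that the stated properties of $\omega_Z(1)$
and of the $\ell_i$ hold on every fiber, and that there is an $A$-morphism
$\UU\to W$.

By the claim and Theorem~\ref{curves}(2), no fiber in characteristic zero is
uniruled. By adjunction, each component of one of the divisors is a point or
has ample canonical bundle, so it is not uniruled either. This proves (1). The
generic point of $Z$ gives (2).

Finally $\UU(F)=\emptyset$, because $\UU$ maps to $W$. So for every
$\xi\in\UU(K)$ the field $F(\xi)$ has transcendence degree at least $m$ over
$F$. Since $\ZZ\otimes_{R,\varphi}F$ is irreducible of dimension $m$, this
proves (3).
\end{proof}

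\subsection{Producing regular pairs}
Choose the smooth projective model $X$ so that $F\subseteq K$ is induced by a
morphism $X\to B$. Let $B^\circ\subseteq B$ be a dense open set over which this
morphism is smooth. For $b\in B^\circ(k)$ the fiber $X_b$ is irreducible and
has positive dimension.

Fix a very ample line bundle $\OO(1)$ on $X$, and let $d$ be the degree of the
fibers. Choose $a\ge0$ such that $(\bigwedge^jT_{X_b})(a)$ is generated by
global sections for all $j$ and all $b\in B^\circ(k)$. Put
\begin{equation}\label{M}
M=ad+1 .
\end{equation}
Take $R,\ZZ,\UU$ and $\ell_0,\dots,\ell_M$ from Proposition~\ref{family} for
this $M$. Put $u_i=\ell_i/\ell_0$, a regular function on $\UU$.

\begin{theorem}\label{regular}
Let $\xi\in\UU(K)$ lie over $\varphi:R\to F$. Let $b\in B^\circ(k)$ satisfy
$\varphi(R)\subseteq\OO_{B,b}$, and let $t\in F$ be a local parameter at $b$.
Then $(t,u_i(\xi))$ is a regular pair for some $i\in\{1,\dots,M\}$.
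\end{theorem}
\begin{proof}
The homomorphism $\varphi$ defines a morphism from a neighborhood $B'$ of $b$
to $\Spec R$. Let $\YY\to B'$ be the pullback of $\ZZ$. By
Proposition~\ref{family}(3), $\xi$ is a dominant rational map
$X\dashrightarrow\YY$ over $B$. Let $Y$ be the fiber of $\YY$ over $b$. For
$1\le i\le M$ let $H_i$ be a component of $Y\cap\{\ell_i=0\}$.

It is enough to find an index $i$ and a point $q\in X_b$ such that
\begin{itemize}
\item $\xi$ is defined at $q$;
\item $\xi(q)\in H_i$, and $\ell_0$ does not vanish at $\xi(q)$;
\item the differential $T_qX_b\to T_{\xi(q)}Y$ is surjective.
\end{itemize}
Indeed, $u_i(\xi)$ is then regular at $q$ and vanishes there. Its differential
is nonzero on $T_qX_b$, because the scheme $Y\cap\{\ell_i=0\}$ is smooth. Since
$t$ is a local equation of $X_b$, the pair $(t,u_i(\xi))$ is regular.

The three conditions define a locally closed subset of $X_b$. To show that it
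is nonempty for some $i$ we may enlarge $k$. So we assume that $k$ is
uncountable. Let $Y^*$ be the set of closed points of $Y$ that lie on no
rational curve in $Y$.

\smallskip\noindent
{\bf Claim 1.} $Y^*$ is dense in $Y$, and $Y^*\cap H_i$ is dense in $H_i$.

\smallskip\noindent
{\bf Proof of Claim 1.} The rational curves in $Y$ form countably many
families. So they are covered by countably many closed irreducible uniruled
subvarieties. If one of these contained $H_i$, it would equal $H_i$ or $Y$.
Neither is uniruled, by Proposition~\ref{family}(1). The claim follows because
$k$ is uncountable.

\smallskip\noindent
{\bf Claim 2.} Every $y\in Y^*$ is the image of a point of $X_b$ at which $\xi$
is defined.

\smallskip\noindent
{\bf Proof of Claim 2.} This is the principle behind the theorem of Matsusaka
and Mumford~\cite{MaMu}. Working over $B'$, choose a sequence of blowups with
smooth centers $\sigma:\widetilde X\to X$ such that
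$\tilde\xi=\xi\circ\sigma$ is a morphism. It is proper and dominant, hence
surjective. Choose $\tilde q$ with $\tilde\xi(\tilde q)=y$, and put
$q=\sigma(\tilde q)\in X_b$.

Any two points of $\sigma^{-1}(q)$ are joined by a chain of rational curves in
$\sigma^{-1}(q)$. This follows by induction on the number of blowups, since the
fibers of each blowup are projective spaces and every rational curve lifts to
the blowup. The image of $\sigma^{-1}(q)$ lies in $Y$ and contains $y\in Y^*$,
so it equals $\{y\}$. By Zariski's main theorem $\xi$ is defined at $q$, and
$\xi(q)=y$.

\smallskip
By these two claims $\xi$ restricts to a dominant rational map
$\psi:X_b\dashrightarrow Y$. In the open part of $X_b$ where $\xi$ is defined,
the preimage of $H_i$ is a divisor with dense image in $H_i$. Let $D_i$ be a
component of this divisor that dominates $H_i$. The $D_i$ are distinct, because
the $H_i$ are.

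\smallskip\noindent
{\bf Claim 3.} For some $i$, the differential of $\psi$ is surjective at a
general point of $D_i$.

\smallskip\noindent
{\bf Proof of Claim 3.} Otherwise the nonzero map
$\psi^*\omega_Y\to\Omega^m_{X_b}$ vanishes along every $D_i$. By the choice of
$a$, the bundle $\Omega^m_{X_b}$ embeds in a direct sum of copies of $\OO(a)$.
So on the domain of $\psi$ we obtain a nonzero map of line bundles
\[
\theta:\psi^*\omega_Y\longrightarrow\OO(a)
\]
that vanishes along every $D_i$.

Let $\Delta\subseteq X_b$ be a curve cut out by general hyperplanes. (If $X_b$
is a curve, then $\Delta=X_b$.) It is smooth and irreducible of degree $d$, and
it avoids any prescribed subset of codimension $2$. In particular $\psi$ is
defined along $\Delta$, and $\Delta$ meets $D_1,\dots,D_M$ in distinct points.
The map $\theta$ is not identically zero on $\Delta$. Therefore
\[
\deg(\psi^*\omega_Y|_\Delta)\le ad-M<0 .
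\]
By Theorem~\ref{curves}(3), $\psi(\Delta)$ is disjoint from $Y^*$. But these
curves $\Delta$ cover a dense open subset of $X_b$, so their images cover a
dense open subset of $Y$. This contradicts Claim~1.

\smallskip
Take $i$ as in Claim~3. Since $\ell_0$ does not vanish identically on $H_i$, a
general point $q\in D_i$ satisfies the three conditions.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main} in case \textup{(2)}]
Let $C$ be the integer attached to $R$ in Lemma~\ref{ring}. Choose distinct
points $b_0,\dots,b_C\in B^\circ(k)$ at which $z$ is unramified and takes
integer values $\beta_0,\dots,\beta_C$. For an elementary system $\Gamma$
consider the sentence
\begin{equation}\label{sentence}
\exists\,\xi\in\UU(K)\quad\bigwedge_{j=0}^C\ \bigwedge_{i=1}^M\
\Theta_\Gamma\bigl(z-\beta_j,\,u_i(\xi)\bigr).
\end{equation}
Since $\UU$ is a fixed affine scheme of finite type over $A$, this is an
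existential sentence over $A$, and it can be computed from $\Gamma$.

Suppose that $\Gamma$ is solvable in $\Z$, and take any $\xi\in\UU(K)$. By
Proposition~\ref{family}(1) and (3), each $u_i(\xi)$ with $i\geq 1$ is
transcendental over $F$. So all pairs in \eqref{sentence} are algebraically
independent, and the sentence holds by Theorem~\ref{uniform}(1).

Conversely, suppose that $\xi$ satisfies \eqref{sentence} and lies over
$\varphi$. By Lemma~\ref{ring} we have $\varphi(R)\subseteq\OO_{B,b_j}$ for
some $j$. By Theorem~\ref{regular} the pair $(z-\beta_j,u_i(\xi))$ is regular
for some $i$. So $\Gamma$ is solvable in $\Z$ by Theorem~\ref{uniform}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
We first find $t_1,t_2\in K$ such that $z=t_1^3+t_2^3$ is nonconstant and
$k(z)$ is algebraically closed in $K$. For $K=k(t_1,\dots,t_n)$ the given
$t_1,t_2$ will do, since $x^3+y^3-z$ is absolutely irreducible over $k(z)$. In
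general choose a regular pair $(v_1,v_2)$, and put $t_1=1/v_1$ and
$t_2=v_1v_2-1/v_1$. Then
\[
z=3v_2/v_1-3v_1v_2^2+v_1^3v_2^3 .
\]
For the valuation of $k'((v_1,v_2))$ with weights $(1,1)$, the residue of $z$
is $3v_2/v_1$. So Lemma~\ref{closed} applies.

Now let $A=\Z[z]$, so that $F=k(z)$. The equation $x^3+y^3=z$ is solvable in
$K$. Suppose it had a solution in $k(z)$, and let $s^3=z$. Then $(x/s,y/s)$ is
a $k(s)$-point of the Fermat cubic, which has genus one. So $x/s$ and $y/s$ lie
in $k$. As $s\notin k(z)$, this forces $x=y=0$, which is absurd. Thus condition
(2) of Theorem~\ref{main} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
A solution in $K$ is a tuple of rational functions on $Y$. If $Y(F)$ is dense,
we can evaluate it at an $F$-point. This proves (1).

Otherwise we may assume that $Y$ is affine and $Y(F)=\emptyset$. Since
$Y(K)\ne\emptyset$, Theorem~\ref{main} applies to the ring generated by $z$ and
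the coefficients of the equations of $Y$.

Now let $k=\overline{\Q}$. Choose a number field $k_0$ and a finite extension
$F_0$ of $k_0(z)$ such that $F=F_0\otimes_{k_0}k$ and $Y$ comes from an affine
$F_0$-variety $Y_0$. Regard $Y_0$ as a scheme of finite type over $\Q(z)$.
After clearing denominators it is given by a system of equations over $\Z[z]$,
and this system is solvable in $K$. A solution in $F$ would lie over a
$\Q(z)$-embedding $\varphi:F_0\to F$. Extend $\varphi|_{k_0}$ to an
automorphism of $k$. Together with $\varphi$ it defines an endomorphism of $F$
that restricts to an automorphism of $k(z)$. By comparing degrees over $k(z)$
we see that it is an automorphism of $F$. Its inverse would carry the solution
to a point of $Y(F)$. So there is no solution in $F$, and Theorem~\ref{main}
applies with $A=\Z[z]$.
\end{proof}

\section{Appendix}
We collect here an elementary lemma and the results on rational curves that
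were used above.

\begin{lemma}\label{closed}
Let $\nu$ be a valuation, trivial on $k$, of a field containing $K$. Suppose
that its residue field is a rational function field $k'(T)$, where
$k'\supseteq k$, and that $w\in K$ has residue $T$. Then $k(w)$ is
algebraically closed in $K$.
\end{lemma}
\begin{proof}
The valuation is trivial on $k(w)$, and hence on the algebraic closure of
$k(w)$ in $K$. So the residue map embeds that closure in $k'(T)$. Since $k$ is
algebraically closed, $k(T)$ is algebraically closed in $k'(T)$.
\end{proof}

\begin{theorem}\label{ghs}
Let $F$ be the function field of a curve over $k$. On a smooth projective
rationally connected variety over $F$, the $F$-points are Zariski dense.
\end{theorem}
\begin{proof}
One point exists by the theorem of Graber, Harris and Starr~\cite{GHS}. Density
then follows from a theorem of Koll\'ar, Miyaoka and Mori; see \cite{KMM} or
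\cite[IV.6.10]{Kol}.
\end{proof}

\begin{theorem}\label{curves}
The following statements hold in characteristic zero.
\begin{enumerate}
\item Let $Z$ be a smooth projective geometrically irreducible variety over a
field. If $Z$ is uniruled, then some dense open subset of $Z$ has a smooth
projective morphism with rationally connected fibers onto a variety of smaller
dimension.
\item Consider a smooth projective morphism with geometrically connected fibers
over a connected $\Q$-scheme of finite type. If one fiber is uniruled, then all
are. The same holds for rational connectedness.
\item Let $\psi:\Delta\to Y$ be a morphism from a smooth projective curve to a
smooth projective variety over an algebraically closed field. If
$\deg\psi^*\omega_Y<0$, then every point of $\psi(\Delta)$ lies on a rational
curve in $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) take the maximal rationally connected fibration of Campana and
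Koll\'ar--Miyaoka--Mori \cite[IV.5]{Kol}. For (2) see \cite[IV.1.10 and
IV.3.11]{Kol}. Statement (3) is the bend-and-break theorem of Mori and
Miyaoka--Mori; see \cite{MiMo} or \cite[II.5.8]{Kol}.
\end{proof}

\end{document}
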